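# Choosing the Number of Components in High-Dimensional Principal Component Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the prediction risk of principal component regression (PCR) can be estimated from the training data when the dimension is at most proportional to the sample size. The estimate is consistent simultaneously for every number of components whose eigenvalues stay away from zero, and minimizing it attains the best risk among these fits. The covariates may have dependent coordinates, and need only $2+\epsilon$ moments and a non-degeneracy condition. We assume no model for the response, no eigengap and no limiting spectrum. The estimate is leave-one-out cross-validation with the eigenvalue threshold held fixed. Holding the number of components fixed, as is customary, can fail even for a mixture of two Gaussians.

The proof rests on a structural fact: a principal component that explains a non-vanishing part of the response has an isolated eigenvalue. We obtain it without a local law, through an integration by parts on the discrete cube.

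## 1. Introduction

Principal component regression (PCR) regresses a response on the $m$ leading principal components (PCs) of the covariates. How to choose $m$ is an old and contested question [11].

Green and Romanov [9] computed the limiting risk of PCR when the dimension $p$ and the sample size $n$ grow proportionally. They found that the best $m$ may be a constant, all of $\min\{n,p\}$, or a fraction of it, so it cannot be read off a scree plot. Their formulas involve the population spectrum, its alignment with the regression vector, and the noise level, all of which are unknown in practice. They also require a linear model whose covariates are a linear image of independent variables. The practical question remains: given data from an unknown distribution, can one find the best $m$?

Cross-validation is the natural candidate, but PCR is a discontinuous function of the data. Deleting an observation typically moves an eigenvalue by order $1/n$, which is also the spacing of the bulk eigenvalues. A single deletion can therefore exchange or mix the PCs on the two sides of the cut. If one of them matters for prediction, the fit changes by a constant.

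We show that, for a broad class of distributions, the PCs that matter are never mixed in this way. Each is separated from all other eigenvalues by much more than $1/n$ (Theorem 3). Consequently, cross-validating thresholds placed midway between consecutive eigenvalues recovers the risk along the PCR path and selects an optimal $m$ (Theorem 1). The class includes nonlinear random features, mixtures and heavy-tailed covariates, for many of which the Marchenko–Pastur law is false. Under moment conditions alone, an observable statistic certifies when cross-validation can be trusted (Theorem 2).

### 1.1 Related Work

The signed measures behind the formulas of [9] are studied further in [21]. Finite-sample risk bounds for PCR appear in [1, 10, 12], and [1] treats data-driven choices of $m$ in a factor model. Kim et al. [12] show, for Gaussian designs, that optimally tuned PCR is within a constant factor of every monotone spectral filter. Such bounds do not locate the optimum when the risk is of constant order.

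In the proportional regime, leave-one-out cross-validation is uniformly consistent for ridge regression [18], gradient descent [19] and a Krylov class of shrinkage estimators [15]. All of these are smooth functions of the sample covariance. The stability analysis of PCR in [8] assumes a population eigengap. The link between stability and cross-validation goes back to [6]; see also [2].

Anisotropic local laws [7, 14, 16] give eigenvector delocalization with optimal rates. They need strong concentration of quadratic forms, and they apply in regular parts of the spectrum. Theorem 3 gives no rate but needs neither hypothesis. Our proofs use the standard Skorokhod isometry on the discrete cube [20] and a maximal inequality of Móricz [17]. The idea that Gaussian fluctuations break near-ties, used in Lemma 6, is familiar from [4, 13].

### 1.2 Paper Outline

Section 2 gives the setting and Section 3 the results. Section 4 contains examples and two counterexamples. Section 5 gives the proofs, with technical lemmas proved in the appendix.

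## 2. Setup and Assumptions

### 2.1 Model

Let $(x_i,y_i)$, $i\le n$, be i.i.d. copies of $(x,y)\in\mathbb R^p\times\mathbb R$. The dimension and the distribution may depend on $n$. The constants $C_0,q$ and the function $\omega$ below do not.

**Assumption 1** (Dimension and moments). We have $p\le C_0n$. For some $q>2$, $\mathbb E|y|^q\le C_0$ and $\mathbb E|\langle x,v\rangle|^q\le C_0$ for all unit vectors $v$.

**Assumption 2** (Non-degeneracy). One of the following holds.

(a) $\mathbb P(|\langle x,v\rangle|\le s)\le\omega(s)$ for all unit $v$, where $\omega(s)\to0$ as $s\to0$.

(b) There is a latent variable $\Theta$, possibly constant, such that for all unit $v$ and symmetric $B$,
$$\mathbb P\big(|\langle x,v\rangle|\ge 1/C_0\mid\Theta\big)\ge 1/C_0,\qquad \mathbb E\operatorname{Var}(x^\top Bx\mid\Theta)\le C_0\|B\|_F^2 .$$

Together, the assumptions keep the eigenvalues of $\Sigma=\mathbb E xx^\top$ bounded above and away from zero.

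Put $S=n^{-1}\sum_i x_ix_i^\top$ and $b=n^{-1}\sum_i x_iy_i$. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $S$, with $\lambda_0=\infty$ and $\lambda_{p+1}=0$. The eigenvectors $w_a$ are chosen from $S$ by a fixed measurable rule. The PCR estimator is
$$\hat\beta_m=\sum_{a\le m}\lambda_a^{-1}\langle w_a,b\rangle\,w_a .\tag{1}$$
The risk of a vector $\beta$ is $\mathsf R(\beta)=\mathbb E\,\ell(y,x^\top\beta)$, so $\mathsf R(\hat\beta_m)$ is conditional on all the training data. We allow squared error, or any other loss with
$$|\ell(y,0)|\le C_0(1+y^2),\qquad|\ell(y,u)-\ell(y,u')|\le C_0(1+|y|+|u|+|u'|)\,|u-u'|.\tag{2}$$

### 2.2 Cuts and the Response Measure

A *cut at $t>0$* is a fit $\hat\beta_m$ with $\lambda_m\ge t\ge\lambda_{m+1}$.

For $\lambda_a>0$, including the $a$-th PC lowers the mean squared training error by $\nu_a=\langle w_a,b\rangle^2/\lambda_a$. The *response measure* $\nu$ puts mass $\nu_a$ at $\lambda_a$, and the rest of $Y=n^{-1}\sum_i y_i^2$ at zero. Equivalently, it is the spectral measure of $(y_i/\sqrt n)_i$ for the Gram matrix $\mathcal K=(x_i^\top x_j/n)_{i,j}$.

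With $\eta=K/n$, define
$$M(t,K)=\int\frac{\eta^2\,d\nu(\lambda)}{(\lambda-t)^2+\eta^2},\qquad d(t,K)=\sum_{a=1}^p\frac{\eta^2}{(\lambda_a-t)^2+\eta^2}.\tag{3}$$
These measure the response mass and the number of eigenvalues within about $K/n$ of $t$. Both increase with $K$.

The same definitions apply to a subsample $U\subseteq[n]$, indicated by a subscript. We always normalize by $1/n$.

## 3. Main Results

Fix $\tau>0$ and $A\ge1$. All limits are in probability as $n\to\infty$.

### 3.1 Risk Estimation and Selection

Let $\mathcal M=\{0\le m\le p:\lambda_m\ge\tau\}$ and $\bar\lambda_m=(\lambda_m+\lambda_{m+1})/2$. Let $\hat\beta^{-i}(t)$ be the PCR fit that omits observation $i$ and retains the eigenvalues that are at least $t$. For weights $c\in\mathbb R^{\mathcal M}$, set
$$\mathsf{CV}(c)=\frac1n\sum_{i=1}^n\ell\Big(y_i,\sum_{m\in\mathcal M}c_m\,x_i^\top\hat\beta^{-i}(\bar\lambda_m)\Big).\tag{4}$$
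Write $\mathsf{CV}_m$ when $c$ is the $m$-th coordinate vector.

**Theorem 1** (Optimal number of components). *Under Assumptions 1 and 2,*
$$\sup_{\|c\|_1\le A}\Big|\mathsf{CV}(c)-\mathsf R\Big(\sum_m c_m\hat\beta_m\Big)\Big|\to0 .$$
*In particular, any minimizer $\hat m$ of $\mathsf{CV}_m$ over $\mathcal M$ satisfies*
$$\mathsf R(\hat\beta_{\hat m})-\min_{m\in\mathcal M}\mathsf R(\hat\beta_m)\to0 .$$

The benchmark is the best $m$ for the realized sample, fitted on all $n$ observations. It may be bounded or proportional to $n$.

The theorem also covers stacking [3]. Multiplying the retained terms of (1) by any non-increasing weights in $[0,1]$ gives a convex combination of the $\hat\beta_m$. Minimizing (4) over the simplex therefore matches the best monotone spectral filter truncated at $\tau$. These include the truncated ridge and gradient flow filters.

The results are asymptotic, and we do not obtain a rate. They do not cover unbounded population spectra, or fits that invert eigenvalues tending to zero.

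### 3.2 An Observable Certificate

Let $K_n\to\infty$ and $\delta_n\to0$. Call a threshold $t\ge\tau$ *certified* if $M(t,K_n)\le\delta_nt$.

**Theorem 2** (Certified thresholds). *Under Assumption 1 alone,*
$$\sup\Big|\frac1n\sum_{i=1}^n\ell\Big(y_i,\sum_lc_l\,x_i^\top\beta_l^{-i}\Big)-\mathsf R\Big(\sum_lc_l\beta_l\Big)\Big|\to0 .$$
*The supremum is over finite families of certified thresholds $t_l$, weights with $\|c\|_1\le A$, cuts $\beta_l$ at $t_l$ of the full sample, and cuts $\beta_l^{-i}$ at $t_l$ of the sample without $i$.*

This condition replaces an eigengap. Any number of eigenvalues may crowd the threshold, provided that together they explain little of the response.

### 3.3 Informative Components Are Isolated

**Theorem 3** (Isolation). *Under Assumptions 1 and 2, for every compact interval $I\subset(0,\infty)$ and every fixed $K$,*
$$\sup\big\{\nu(J):\ J\subseteq I\text{ is an interval of length at most }K/n\text{ containing at least two eigenvalues of }S\big\}\to0 .$$

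Eigenvalues are counted with multiplicity. Taking $y=\langle x,v\rangle$ gives $\nu_a=\lambda_a\langle w_a,v\rangle^2$. Thus a PC with eigenvalue in $I$ can correlate with a deterministic direction only if that eigenvalue is isolated on the scale $1/n$.

Customary cross-validation retains exactly $m$ PCs after each deletion. Denote it by $\mathsf{CV}^{\rm rank}_m$.

**Corollary 1.** *Under Assumptions 1 and 2, for any $\delta_n\to0$, we have $\mathsf{CV}^{\rm rank}_m-\mathsf R(\hat\beta_m)\to0$ uniformly over $m$ with $\lambda_{m+1}\ge\tau$ and $\nu_{m+1}\le\delta_n$.*

The last condition excludes at most $Y/\delta_n$ values of $m$. Section 4.2 shows that it cannot be dropped.

## 4. Case Studies

### 4.1 Designs covered by the assumptions

Suppose $p=O(n)$ and the eigenvalues of $\Sigma$ are bounded above and away from zero. Any response with a bounded $q$-th moment is allowed.

*Linear designs.* Let $x=\Sigma^{1/2}z$, where $z$ has independent standardized entries with bounded fourth moments. Assumption 1 holds for $q\le4$. Assumption 2(b) holds with constant $\Theta$, by a variance computation and the Paley–Zygmund inequality. Spikes may be repeated or critical, and spectral edges need not be regular.

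*Random features.* Let $x$ be an $O(1)$-Lipschitz image of a standard Gaussian vector, such as the output of a ReLU network with bounded weight operator norms. Its marginals are sub-Gaussian. The Poincaré inequality gives $\operatorname{Var}(x^\top Bx)\le C\,\mathbb E\|Bx\|^2\le C\|B\|_F^2$, so (b) holds.

*Latent structure.* Any mixture of the preceding laws with common constants satisfies (b), with $\Theta$ the label. So does $x=\Theta+z$, where $\Theta$ is an arbitrary vector obeying the moment bound and $z$ is independent noise as above.

*Continuous designs.* Log-concave vectors and their polynomial images of bounded degree satisfy (a), by the Carbery–Wright inequality [5].

### 4.2 Holding the rank fixed can fail

Use squared error and fix a large integer $r$. Let $y\sim N(0,1)$, $g\sim N(0,I_{rn})$ and $\Theta\sim\mathrm{Unif}\{1,2\}$ be independent, and put $x=(y,\sqrt{\Theta/r}\,g)$. Both assumptions hold.

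With probability tending to one, $\mathcal K$ is within $O(r^{-1/2})$ in operator norm of $\operatorname{diag}(\Theta_i)+(y_iy_j/n)_{i,j}$. Let $m=\#\{i:\Theta_i=2\}$. In decreasing order, the eigenvalues of the latter matrix are:

- one near $2+2^{-1/2}$;
- $m-1$ equal to $2$;
- one near $2-2^{-1/2}$;
- the rest equal to $1$.

The two simple eigenvalues share all the response mass, and each has a positive share.

The first coordinate of $\hat\beta_m$ is $\sum_{a\le m}\nu_a/\lambda_a$. The other coordinates contribute $O(r^{-1/2})$ in $L^2$ to out-of-sample predictions. Up to $O(r^{-1/2})$, the first coordinate is $c_2=3/7$ if both simple eigenvalues are retained, and a constant $c_1\in(0,c_2)$ if only the upper one is.

The full fit retains only the upper one. Deleting an observation with $\Theta_i=2$ moves the lower one from rank $m+1$ to rank $m$. Hence, up to $O_P(r^{-1/2})$,
$$\mathsf R(\hat\beta_m)=(1-c_1)^2,\qquad\mathsf{CV}_m^{\rm rank}=\tfrac12(1-c_1)^2+\tfrac12(1-c_2)^2 .$$
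The deletion relabels the informative PC while hardly moving its eigenvalue, so (4) is unaffected.

### 4.3 Moments alone do not suffice

Let $p=n+1$. With probability $1-1/n$ let $(x,y)=(e_1,1)$. Otherwise let $(x,y)=(\sqrt{n-3/2}\,e_J,0)$, with $J$ uniform on $\{2,\dots,p\}$. Assumption 1 holds with $q=4$.

With probability tending to $1/e$, exactly one observation is of the second kind. Then $\hat\beta_1=e_1$ has zero squared risk. Deleting any other observation leaves no eigenvalue above $\bar\lambda_1=1-5/(4n)$, so $\mathsf{CV}_1=1-1/n$. The certificate detects the problem, since $M(\bar\lambda_1,K_n)\to1$.

## 5. Proofs

Constants $c,C$ may change from line to line. They depend on the assumptions and on $\tau$, $A$ and the interval $I$ in use. Subsamples omit a fixed number of observations, and $n$ is large.

### 5.1 Proof of Theorem 1 and Corollary 1

Fix $K,K',L$ and let $J_t=[t-K'/n,t+K'/n]$. Then
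$$M(t,K)\le\nu(J_t)+Y(K/K')^2 .$$
If $t=\bar\lambda_m\in[\tau/2,L]$, then $J_t$ contains either no eigenvalue or both $\lambda_m$ and $\lambda_{m+1}$. By Theorem 3, $\nu(J_t)\to0$ uniformly over these $m$. For $t>L$ we have $M(t,K)/t\le Y/L$.

Letting $K',L\to\infty$ gives $\max_{m\in\mathcal M\setminus\{0\}}M(\bar\lambda_m,K)/\bar\lambda_m\to0$ for each fixed $K$. By a diagonal argument, there are $K_n\to\infty$ and $\delta_n\to0$ for which all these midpoints are certified with probability tending to one. Theorem 2, with $\tau/2$ in place of $\tau$, gives Theorem 1.

For the corollary, interlacing shows that the rank-$m$ fits of the full and deleted samples are all cuts at $t=\lambda_{m+1}$. Either $J_t$ contains two eigenvalues or $\nu(J_t)=\nu_{m+1}$, so the same argument applies. ∎

### 5.2 Proof of Theorem 2

For a subsample $U$, and $z=t+\mathrm i\eta$ with $\eta=K/n$, put
$$G=(S_U-z)^{-1},\qquad F=\eta Gb_U,\qquad\rho_j=\eta y_j-x_j^\top F\quad(j\in U).$$
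The residual vector is $(\rho_j)=-z\eta(\mathcal K_U-z)^{-1}(y_j)$. With $M=M_U(t,K)$, the spectral theorem gives
$$\frac1n\sum_j|\rho_j|^2=|z|^2M,\quad\operatorname{Im}\Big(\frac{-1}{nz}\sum_jy_j\rho_j\Big)=M,\quad\big|\|F\|^2-tM\big|\le\eta Y,\quad\int_{\mathbb R}M\frac{dt}\eta\le\pi Y.\tag{5}$$

Now add a new observation $(x,y)$, and mark the updated quantities by $+$. Put $\xi=\eta Gx$, $\rho=\eta y-x^\top F^+$ and $\rho^\circ=\eta y-x^\top F$. The resolvent identity gives
$$G^+v-Gv=-K^{-1}\xi\,(x^\top G^+v),\qquad F^+-F=K^{-1}\xi\rho .\tag{6}$$

**Lemma 1.** *Let $I$ be a compact interval, $1\le K\le n$, and $Z=|\rho|^2+|\rho^\circ|^2+K\|F^+-F\|^2$. Then*
$$\mathbb E\int_IZ\,\frac{dt}\eta+\mathbb E\sup_{t\in I}Z\le C .$$

*Proof.* By (6), $\rho^\circ=(1+x^\top\xi/K)\rho$. Since $\operatorname{Im}x^\top\xi=\|\xi\|^2$, we get $K\|F^+-F\|^2\le|\rho||\rho^\circ|$. It therefore suffices to bound the residuals.

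Exchangeability and (5) give $\mathbb E|\rho|^2\le C\,\mathbb EM^+$. Independence gives $\mathbb E|\rho^\circ|^2\le C(\eta+\mathbb EM)$. This proves the integral bound, on any compact interval and for all $\eta\le2$.

Both $\rho/\eta$ and $\rho^\circ/\eta$ are holomorphic in $z$. Their squared moduli are thus bounded by their averages over the disc of radius $\eta/2$ about $z$. The supremum bound follows from the integral bounds at heights in $[\eta/2,3\eta/2]$, on a slightly larger interval. ∎

The next lemma, proved in Appendix A, passes from resolvents to cuts.

**Lemma 2.** *Let $K_n\to\infty$ with $K_n=o(n)$. For a subsample $U$, there is $\Delta_n\to0$ in probability such that, for all $t\ge\tau$, all cuts $\beta$ of $[n]$ at $t$ and all cuts $\beta_U$ of $U$ at $t$,*
$$\|\beta-\beta_U\|\le\sqrt{M(t,K_n)/t}+\Delta_n .$$

We also use the following result [17, Theorem 1]. If $q>2$, $u_a\ge0$, and $\mathbb E|X_j+\dots+X_l|^q\le(u_j+\dots+u_l)^{q/2}$ for all $j\le l$, then
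$$\mathbb E\max_l|X_1+\dots+X_l|^q\le C_q\Big(\sum_a u_a\Big)^{q/2}.$$
Any ordered set of cuts of one sample has orthogonal increments. If such a set lies within distance $r$ of $\beta^*$, and $x$ is independent of both, it follows that
$$\mathbb E_x\max_\beta|x^\top(\beta-\beta^*)|^q\le Cr^q .\tag{7}$$

We now prove the theorem. By monotonicity of $M$, assume $K_n\le\sqrt n$. Work on the symmetric event $\{Y\le C\}$, whose probability tends to one. On it, every cut of every subsample at $t\ge\tau$ has norm at most $\sqrt{Y/\tau}\le C$.

An average over $[n]$ is a mean of averages over $k$-element subsets. By exchangeability, it suffices to bound the expected supremum with the average restricted to $i\le k$. Fix $k$ and $\epsilon\in(0,1)$, and let $U=\{k+1,\dots,n\}$.

Cuts of $U$ satisfy $\|\beta-\beta'\|^2=\big|\|\beta\|^2-\|\beta'\|^2\big|$. Those at thresholds $t\ge\tau$ therefore have an $\epsilon$-net $\mathcal N$ of size at most $C\epsilon^{-2}$, depending only on $U$. Apply Lemma 2 to $U$ and to the $k$ deleted samples. With probability tending to one, each $\beta_l$ then has a point $\beta_l^*\in\mathcal N$ with
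$$\|\beta_l-\beta_l^*\|\le2\epsilon,\qquad\|\beta_l^{-i}-\beta_l^*\|\le3\epsilon\quad(i\le k).$$
By (2) and (7), the suprema of the losses are bounded in $L^{q/2}$. The exceptional event thus contributes $o(1)$.

Let $Z_i$ be the maximum of $|x_i^\top(\beta-\beta^*)|$ over $\beta^*\in\mathcal N$ and over cuts $\beta$ of $[n]\setminus\{i\}$ within $3\epsilon$ of $\beta^*$. By (7),
$$\mathbb EZ_i^q\le C|\mathcal N|\epsilon^q\le C\epsilon^{q-2}.$$
Hence replacing every $\beta_l$ and $\beta_l^{-i}$ by $\beta_l^*$ changes the expected supremum by at most $C\epsilon^{1-2/q}$.

What remains, conditionally on $U$, is an empirical process of $k$ i.i.d. observations, indexed by an $\ell_1$-ball of dimension at most $C\epsilon^{-2}$. Its summands are bounded in $L^{q/2}$ and have Lipschitz constants of bounded mean. Its expected supremum tends to zero as $k\to\infty$, uniformly in $n$. Let $n\to\infty$, then $k\to\infty$, then $\epsilon\to0$. ∎

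### 5.3 Proof of Theorem 3

The quantity $\sqrt{\nu(J)}$ is the norm of a projection of $(y_i/\sqrt n)_i$. By truncation and rescaling, we may therefore assume $|y|\le1$. Then (5) bounds $\sup_I\|F\|$ and $\int_I\|F\|^2dt/\eta$ deterministically.

We first show that an informative PC has boundedly many neighbors, and then that it has none.

#### 5.3.1 Many neighbors

**Proposition 1.** *For all $\delta,\epsilon>0$ there is $D$ such that, for every fixed $K_0$ and every subsample $U$,*
$$\limsup_n\ \mathbb P\big(\exists t\in I:\ M_U(t,K_0)\ge\delta,\ d_U(t,K_0)\ge D\big)\le\epsilon .$$

We write the proof for $U=[n]$. In general only factors $|U|/n\to1$ change. By monotonicity, $K_0$ may be taken as large as we wish.

Write $\mathcal I[Z]=\mathbb E\int_IZ\,dt/\eta$. A tilde denotes a quantity computed with $K^3$ in place of $K$. Set
$$B=F\wedge\tilde F,\qquad\text{where }u\wedge v=u\otimes v-v\otimes u .$$
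The next lemma (Appendix B) says that $F$ and $\tilde F$ are nearly parallel at some scale.

**Lemma 3.** *Fix $K_0\ge2$ and $N$. For all large $n$, some $K\in\{K_0^{3^l}:0\le l<N\}$ satisfies $\mathcal I\|B\|^2\le C/N$.*

Use this $K$. By (6), an observation moves $F$ in the direction $\xi$, which is transverse to $\tilde F$ when $d$ is large. We show by integration by parts that this is incompatible with $B$ being small, unless $M$ is small.

For each $i$, draw two independent observations $(x_i^\pm,y_i^\pm)$. Let an independent fair sign $\varepsilon_i$ choose the one that enters the sample. Take $\gamma\in(0,1)$ and $D\ge e^4$. Let $\psi(s)$ equal $0$ for $s\le\sqrt D$, equal $1$ for $s\ge D$, and be linear in $\log s$ in between. With $G,F,\tilde F$ computed from the sample without $i$, define
$$\xi_i^\pm=\eta Gx_i^\pm,\qquad\zeta_i=\big(\xi_i^+,\ \gamma\xi_i^-,\ 1+\eta\|x_i^+\|+\eta\|x_i^-\|\big),$$
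$$V_i=\psi(\|\zeta_i\|^2)\frac{\xi_i^+}{\|\zeta_i\|^2},\qquad T_i=y_i^+\|F\|\,V_i\otimes\tilde F,\qquad W=\frac Kn\sum_i\varepsilon_iT_i .$$

**Lemma 4.** *For $K^3\le n$, we have $\mathcal I\|W\|^2\le C/\gamma^2$.*

This is the key estimate (Appendix C). Dividing by $\|\zeta_i\|^2$ makes the influence of $j$ on $i$ and that of $i$ on $j$ carry reciprocal factors. These cancel, so no concentration is needed.

Until (8), unmarked quantities refer to the sample without observation 1. A superscript $\pm$ means that $(x_1^\pm,y_1^\pm)$ has been added. Inner products are conjugate-linear in the first argument. Let $P$ project onto $\tilde F^\perp$, and put $\alpha^\pm=\langle V_1,P\xi_1^\pm\rangle$. Appendix D proves the following.

**Lemma 5.** *For every $\sigma>0$ there is $\gamma$ such that, for all large $D$, all $K\le\sqrt n$ and all $t\in I$,*
$$\mathbb E\big[|\alpha^+-\psi(d)|^2+|\alpha^-|^2\ \big|\ \text{observations }2,\dots,n\big]\le\sigma^2 .$$

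*Proof of Proposition 1.* Since $T_i$ does not depend on $\varepsilon_i$,
$$2\,\mathbb E\langle W,B_{[n]}\rangle=K\,\mathbb E\langle T_1,B^+-B^-\rangle .$$
Expand $B^\pm-B=(F^\pm-F)\wedge\tilde F+F^\pm\wedge(\tilde F^\pm-\tilde F)$. Using (6) and $\|V_1\|\le1$,
$$K\langle T_1,B^\pm-B\rangle=y_1^+\rho^\pm\alpha^\pm\|F\|\|\tilde F\|^2+O\big(K\|F\|\|F^\pm\|\|\tilde F^\pm-\tilde F\|\big).$$
Lemma 1 at scale $K^3$ gives $\mathbb E\sup_I\|\tilde F^\pm-\tilde F\|^2\le CK^{-3}$. The last term therefore has $\mathcal I$-integral $O(K^{-1/2})$.

Put $\Phi=\|F\|\|\tilde F\|^2\psi(d)$. Interlacing gives $|d^+-d|\le2$, and $\psi$ is $D^{-1/2}$-Lipschitz. Thus
$$|\Phi^+-\Phi|\le C\big(\|F^+-F\|+\|F\|\|\tilde F^+-\tilde F\|+\|F\|D^{-1/2}\big).$$
By Cauchy–Schwarz and Lemmas 1 and 5,
$$\mathcal I\big|K\langle T_1,B^+-B^-\rangle-y_1^+\rho^+\Phi^+\big|\le C\big(\sigma+K^{-1/2}+D^{-1/2}\big).$$

The weight $\Phi^+$ is a real symmetric function of a full sample. By exchangeability and (5),
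$$\operatorname{Im}\mathbb E\big[-z^{-1}y_1^+\rho^+\Phi^+\big]=\mathbb E[M^+\Phi^+].$$
Lemmas 3 and 4 now give, for the full sample,
$$\mathcal I[M\Phi]\le C\big(\gamma^{-1}N^{-1/2}+\sigma+K_0^{-1/2}+D^{-1/2}\big).\tag{8}$$

Suppose $M(t,K_0)\ge\delta$ and $d(t,K_0)\ge3D$ for some $t\in I$. Moving $t$ by at most $\eta$ changes the kernel in (3) by a factor of at most $3$. So on a subinterval of $I$ of length $\eta$, we have $M\ge\delta/3$, $\psi(d)=1$ and $\|\tilde F\|^2\ge\|F\|^2\ge c\delta$. Hence $\int_IM\Phi\,dt/\eta\ge c\delta^{5/2}$.

Choose $\sigma$ small, then $\gamma$ and $D$ by Lemma 5, and then $N$ and $K_0$ large. Markov's inequality and (8) prove the proposition, with $3D$ in place of $D$. ∎

#### 5.3.2 Few neighbors

For a symmetric matrix $Q$ and orthonormal vectors $v_1,v_2$, put
$$\mathsf s(Q)=v_1^\top Qv_1-v_2^\top Qv_2+2\mathrm i\,v_1^\top Qv_2 .$$
Then $|\mathsf s(Q)|$ is the eigenvalue gap of the compression of $Q$ to their span. Appendix E proves the following.

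**Lemma 6.** *Let $Q_j$ be i.i.d. symmetric $r\times r$ matrices with $\|Q_j\|\le\Lambda$. Suppose $\mathbb E|\mathsf s(Q_j)-\mathbb E\mathsf s(Q_j)|^2\ge c$ for every orthonormal pair. Then*
$$\sup_{H_0}\ \mathbb P\Big(H_0+\sum_{j\le k}Q_j\text{ has two eigenvalues within distance }K\Big)\to0\quad\text{as }k\to\infty,$$
*at a rate depending only on $r,\Lambda,c,K$. The supremum is over symmetric $H_0$.*

Fix $K_0,\delta,\epsilon$. Let $\mathcal B$ be the event that some interval $J\subseteq I$ of length at most $K_0/n$ contains two eigenvalues and has $\nu(J)\ge\delta$. Take $D$ from Proposition 1 for $(\delta/4,\epsilon)$.

Let $U=\{k+1,\dots,n\}$, $X=[x_1,\dots,x_k]$ and $\eta=R/n$. Below, $o$, $o_P$ and $O_P$ refer to $n\to\infty$ followed by $R\to\infty$, with $k$ fixed. The constants $c,C,\kappa,\Lambda$ may depend on $\delta,\epsilon,D$, but not on $k$ or $R$.

*Step 1: locating $J$ from the subsample.* Define
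$$\mathcal E=\{t\in I\cap\eta\mathbb Z:\ M_U(t,R)\ge\delta/4,\ d_U(t,R^2)\le D\}.$$
This set depends only on $U$. Since $\sum_{t\in\eta\mathbb Z}M_U(t,R)\le C$, it has at most $C$ points.

On $\mathcal B$, let $t_*$ be the smallest point of $I\cap\eta\mathbb Z$ within distance $\eta$ of such an interval $J$. It is a symmetric function of the full sample, and $M(t_*,R)\ge\delta/3$ for large $R$. By (5) and Lemma 1, $\sup_I|M-M_U|=o_P(1)$. Proposition 1 then shows that $t_*\in\mathcal E$, outside an event of probability $\epsilon+o(1)$.

*Step 2: the distant eigenvalues.* For $t\in\mathcal E$, let $\Pi$ project onto the eigenvectors of $S_U$ with eigenvalue within $R^2/n$ of $t$. Let $\Gamma(u)$ equal $n^{-1}(S_U-u)^{-1}$ on the kernel of $\Pi$, and zero on its range. The bound on $d_U$ gives
$$\operatorname{rank}\Pi\le2D,\qquad\|\Gamma(t)\|_F^2\le2D/R^4 .$$
Uniformly over complex $u$ with $|u-t|\le2\eta$, it follows that $\|\Gamma(u)X\|=O_P(R^{-2})$ and
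$$X^\top(\Gamma(u)-\Gamma(t))X=n(u-t)X^\top\Gamma(u)\Gamma(t)X=o_P(1).$$
Also $\mathbb E[(x_i^\top\Gamma(t)x_j)^2\mid U]\le C/R^4$ for distinct $i,j\le k$.

In case (a), put $h_j=1+x_j^\top\Gamma(t)x_j$. In case (b), let $h_j$ be the conditional mean of this quantity given $U$ and $\Theta_j$. In both cases the pairs $(h_j,\Pi x_j)$ are i.i.d. given $U$, and uniformly in $u$,
$$I_k+X^\top\Gamma(u)X=\operatorname{diag}(h_j)+o_P(1).\tag{9}$$

At $z=t+\mathrm i\eta$, let $\rho=(\rho_j)_{j\le k}$ be the full-sample residuals, and put $\rho_j^\circ=\eta y_j-x_j^\top F_U$. From $F-F_U=n^{-1}G_UX\rho$ we obtain
$$\rho^\circ=(I_k+n^{-1}X^\top G_UX)\rho .$$
We have $\|n^{-1}\Pi G_U\|\le1/R$ and $\|\Pi X\|=O_P(1)$. Lemma 1 gives $\mathbb E\sup_I|\rho_j|^2\le C$. Hence
$$h_j\rho_j=\rho_j^\circ+o_P(1).\tag{10}$$

*Step 3: bounds on $h_j$.* For $t\in\mathcal E$, the real or the imaginary part of $F_U$ has norm at least $c$. In case (a), it follows that $\mathbb P(|\rho_j^\circ|\le s\mid U)\le\omega(Cs)$ for large $n$. In case (b), $|\rho_j^\circ|\ge c$ with probability at least $c$ given $U$ and $\Theta_j$, which determine $h_j$. In either case, (10) and the bound on $\sup_I|\rho_j|$ give
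$$\mathbb P(\exists t\in\mathcal E:|h_j|\le s)\le\omega_1(s)+o(1),\tag{11}$$
where $\omega_1(0+)=0$ and $\omega_1$ does not depend on $k$.

On $\mathcal B$, (5) gives $n^{-1}\sum_{i\le n}|\rho_i|\ge c$ and $n^{-1}\sum_{i\le n}|\rho_i|^2\le C$ at $t_*$. So for some $\kappa,c>0$, at least $4\kappa n$ indices have $|\rho_i|\ge c$. By exchangeability, at least $3\kappa k$ of the first $k$ do, outside an event of probability $C/k$.

Call $j\le k$ *regular at $t$* if $\Lambda^{-1}\le|h_j|\le\Lambda$ and $\|\Pi x_j\|\le\Lambda$. By (10), with probability $1-o(1)$, an index with $|\rho_j|\ge c$ is regular unless
$$|\rho_j^\circ|\ge c\Lambda/2,\quad\text{or}\quad|h_j|<1/\Lambda,\quad\text{or}\quad\|\Pi x_j\|>\Lambda .$$
For large $\Lambda$, the probability that one of these occurs at some $t\in\mathcal E$ is at most $\kappa\epsilon+o(1)$. By Markov's inequality, at least $2\kappa k$ indices are regular at $t_*$, outside a further event of probability $\epsilon+o(1)$.

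Let $\mathcal E'$ consist of the $t\in\mathcal E$ with $\mathbb P(1\text{ is regular at }t\mid U)\ge\kappa$. At any other point of $\mathcal E$, having $2\kappa k$ regular indices has conditional probability at most $C/k$. Therefore
$$\mathbb P(\mathcal B,\ t_*\notin\mathcal E')\le2\epsilon+C/k+o(1).\tag{12}$$

*Step 4: reduction to bounded dimension.* On the range of $\Pi$, define
$$H=n(S_U-t)+\sum_{j\le k}Q_j,\qquad Q_j=h_j^{-1}\,\Pi x_jx_j^\top\Pi,$$
with $Q_j=0$ if $h_j=0$. Let $w$ be a unit eigenvector of $S$ with eigenvalue $\lambda$, where $|\lambda-t|\le2\eta$. Then $n(S_U-\lambda)w=-XX^\top w$. Thus
$$w-\Pi w=-\Gamma(\lambda)XX^\top w,\qquad\big(I_k+X^\top\Gamma(\lambda)X\big)X^\top w=X^\top\Pi w .$$
By (9) and (11), $X^\top w=\operatorname{diag}(h_j)^{-1}X^\top\Pi w+o_P(1)$. Consequently, uniformly over such $w$,
$$w-\Pi w=o_P(1),\qquad\big(H-n(\lambda-t)\big)\Pi w=o_P(1).$$
On $\mathcal B\cap\{t_*\in\mathcal E\}$, two eigenvectors of $S$ thus give two asymptotically orthonormal approximate eigenvectors of $H$ at $t_*$. Outside an event of probability $o(1)$, $H$ has two eigenvalues within distance $K_0+1$.

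*Step 5: applying Lemma 6.* Condition on $U$ and fix $t\in\mathcal E'$. Regular summands have norm at most $\Lambda^3$. We check the variance condition for their law.

Let $\mu$ be the mean of $\mathsf s(Q_j)$ given regularity. Rotate $v_1,v_2$ within their span so that $\mu$ is real. With $a_l=\langle x_j,v_l\rangle$, we have $\mathsf s(Q_j)=h_j^{-1}(a_1+\mathrm ia_2)^2$.

In case (a), a regular index has $|\mathsf s(Q_j)-\mu|\ge2|a_1a_2|/\Lambda$. Given regularity, $\min_l|a_l|\le s$ has probability at most $2\omega(s)/\kappa$, which is at most $1/2$ for small $s$.

In case (b), factoring the difference of squares shows that $|(a_1+\mathrm ia_2)^2-h_j\mu|$ is at least $a_2^2$ if $h_j\mu\ge0$, and at least $a_1^2$ otherwise. Given $\Theta_j$, it is therefore at least $C_0^{-2}$ with probability at least $1/C_0$. This occurs together with regularity with probability at least $\kappa/C_0-C/\Lambda^2$, which is positive for large $\Lambda$.

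In both cases the variance is bounded below. Condition further on which indices are regular and on the other summands. At least $\kappa k/2$ indices are regular with probability $1-C/k$, and their summands are i.i.d. Lemma 6, a union bound over $\mathcal E'$, and (12) give
$$\limsup_n\mathbb P(\mathcal B)\le2\epsilon+e_k,\qquad\text{where }e_k\to0\text{ as }k\to\infty .$$
Let $k\to\infty$ and then $\epsilon\to0$. ∎

## Appendix A. Proof of Lemma 2

Cuts at $t>L$ have norm at most $\sqrt{Y/L}$. It therefore suffices to treat $t\in I=[\tau,L]$ for fixed $L$. Define
$$\phi_{t,\eta}(\lambda)=\Big(\frac1\lambda-\frac1t\Big)\mathbf 1_{\{\lambda>t\}}+\frac1t\Big(\frac12+\frac1\pi\arctan\frac{\lambda-t}\eta\Big).$$
A cut at $t$ multiplies $\langle w_a,b\rangle$ by $1/\lambda_a$ or by $0$. In either case, the multiplier differs from $\phi_{t,\eta}(\lambda_a)$ by
$$\frac1{\pi t}\arcsin\frac{\eta}{|\lambda_a-z|}\le\frac{\eta}{2t|\lambda_a-z|}.$$
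Hence $\|\beta-\phi_{t,\eta}(S)b\|\le\|F\|/(2t)$, and likewise for $U$. By Lemma 1 and (5), the two errors sum to at most $\sqrt{M/t}+o_P(1)$, uniformly on $I$.

It remains to show that adding one observation changes $\phi_{t,\eta}(S)b$ by $o_P(1)$, uniformly on $I$. We have
$$\phi_{t,\eta}(S)b=\phi_{t,1}(S)b+\frac1{\pi t}\int_\eta^1\operatorname{Re}F(t+\mathrm iu)\,\frac{du}u .$$
By Lemma 1, the expected supremum of the change in the integral is at most $C\int_\eta^1(nu)^{-1/2}du/u\le CK_n^{-1/2}$.

The function $(1+\lambda)\phi_{t,1}(\lambda)$ is jointly continuous on $I\times[0,\infty]$. By the Weierstrass theorem, $\phi_{t,1}$ is within $\epsilon/(1+\lambda)$ of a finite sum $\sum_{j\ge1}c_j(t)(1+\lambda)^{-j}$ with bounded coefficients. This replacement changes the fit by at most $\epsilon\sqrt Y$.

By Cauchy's formula, it now suffices to treat $G(z)b$ on the circle $|z+1|=1/2$. There,
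$$G^+b^+-Gb=n^{-1}Gx\,(y-x^\top G^+b^+),\qquad\|G\|\le2 .$$
The residual has bounded second moment by exchangeability, since $\|z(\mathcal K-z)^{-1}\|\le3$. The expected change is thus $O(\sqrt p/n)\to0$. ∎

## Appendix B. Proof of Lemma 3

Put $f(\lambda)=\eta/(\lambda-z)$ and $\tilde f(\lambda)=\tilde\eta/(\lambda-\tilde z)$. Then
$$\|B\|^2=\iint\lambda\lambda'|g|^2\,d\nu(\lambda)\,d\nu(\lambda'),\qquad g=f(\lambda)\tilde f(\lambda')-\tilde f(\lambda)f(\lambda').$$
Let $L=\max I$. Pairs with $\max\{\lambda,\lambda'\}>2L$ have $\lambda\lambda'|g|^2\le C\tilde\eta^2$, and contribute $O(K^5/n)$ to $\mathcal I\|B\|^2$.

For the other pairs, put $u=n|\lambda-\lambda'|$. Placing $g$ over a common denominator gives
$$|g|\le\frac uK\,\big|f(\lambda)f(\lambda')\tilde f(\lambda)\tilde f(\lambda')\big|.$$
One of $\lambda,\lambda'$ is at distance at least $u/(2n)$ from $t$, and there $|f\tilde f|\le4K^4/u^2$. Since $|f|,|\tilde f|\le1$,
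$$|g|\le4\min\{u/K,\ K^3/u,\ 1\}\,\big(|f(\lambda)|+|f(\lambda')|\big).$$
Also $\int_{\mathbb R}|f|^2dt/\eta=\pi$.

For $K_l=K_0^{3^l}$, geometric summation gives $\sum_l\min\{u/K_l,K_{l+1}/u,1\}^2\le C$ for every $u$. The $N$ values of $\mathcal I\|B\|^2$ thus sum to at most $C+o(1)$. ∎

## Appendix C. Proof of Lemma 4

Let $\partial_j$ denote half the difference between the values at $\varepsilon_j=1$ and $\varepsilon_j=-1$. Since $T_i$ does not depend on $\varepsilon_i$, expanding in $\varepsilon_i$ and $\varepsilon_j$ gives
$$\mathbb E\Big\|\sum_i\varepsilon_iT_i\Big\|^2=\sum_i\mathbb E\|T_i\|^2+\sum_{i\ne j}\mathbb E\langle\partial_jT_i,\partial_iT_j\rangle .\tag{13}$$
As $\|T_i\|\le C\|F\|$, the first sum has integral $O(n)$ against $dt/\eta$.

For the second sum we use the inversion identity
$$\Big\|\frac\zeta{\|\zeta\|^2}-\frac{\zeta'}{\|\zeta'\|^2}\Big\|=\frac{\|\zeta-\zeta'\|}{\|\zeta\|\|\zeta'\|}.$$
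We also have $|\psi(r^2)-\psi(r'^2)|\le|r-r'|/\min\{r,r'\}$. Viewing $V$ as a function of $\zeta$, these give
$$\|V(\zeta)-V(\zeta')\|\le\frac{2\|\zeta-\zeta'\|}{\|\zeta\|\|\zeta'\|}.\tag{14}$$

Fix $i\ne j$. Unmarked quantities use the sample without $i$, and $x_j=x_j^{\varepsilon_j}$. A superscript $0$ means that both $i$ and $j$ are omitted. Put
$$\pi_{ij}^2=\big(|x_j^\top\xi_i^+|^2+\gamma^2|x_j^\top\xi_i^-|^2\big)/\|\zeta_i\|^2 .$$
We have $\eta\|\tilde G^0x_j\|\le\eta\|G^0x_j\|\le\|\zeta_j^0\|/\gamma$. By (6),
$$\|\zeta_i-\zeta_i^0\|\le\frac{\|\zeta_j^0\|}{\gamma K}\pi_{ij}\|\zeta_i\|,\qquad\|F-F^0\|\le\frac{\|\zeta_j^0\|}{\gamma K}|\rho_j|,\qquad\|\tilde F-\tilde F^0\|\le\frac{\|\zeta_j^0\|}{\gamma K}|\tilde\rho_j| .$$
Combine these with (14) and $\|V_i^0\|\le1/\|\zeta_i^0\|$ to obtain
$$\|T_i-T_i^0\|\le\frac C{\gamma K}\,\frac{\|\zeta_j^0\|}{\|\zeta_i^0\|}\,e_{ij},\qquad e_{ij}=\|F\|\big(\pi_{ij}+|\tilde\rho_j|\big)+|\rho_j| .$$
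Neither $T_i^0$ nor the ratio depends on $\varepsilon_i$ or $\varepsilon_j$. Exchanging $i$ and $j$ inverts the ratio. Therefore
$$\mathbb E\|\partial_jT_i\|\|\partial_iT_j\|\le\frac C{\gamma^2K^2}\,\mathbb E\big(e_{ij}^2+e_{ji}^2\big).\tag{15}$$

For $\xi=\eta Gx_i^\pm$,
$$\frac1n\sum_{j\ne i}|x_j^\top\xi|^2=t\|\xi\|^2+\eta\operatorname{Re}\langle\xi,x_i^\pm\rangle\le t\|\xi\|^2+\eta\|x_i^\pm\|\|\xi\| .$$
The last coordinate of $\zeta_i$ dominates $\eta\|x_i^\pm\|$, so $n^{-1}\sum_j\pi_{ij}^2\le C$. With (5), this yields
$$\frac1n\sum_{j\ne i}e_{ij}^2\le C(\|F\|^2+M).$$
The right side has bounded integral against $dt/\eta$. By (15), the second sum in (13) has integral $O(n^2/(\gamma^2K^2))$. Multiplying by $K^2/n^2$ completes the proof. ∎

## Appendix D. Proof of Lemma 5

All probabilities are conditional on observations $2,\dots,n$, and we drop the subscript $1$. The real matrix $Q=\eta^2G^*G$ satisfies $0\preceq Q\preceq I_p$ and $\operatorname{tr}Q=d$. By Assumption 1, for every unit $v$,
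$$\mathbb E\|\xi^\pm\|^2\le Cd,\qquad\mathbb E|\langle\xi^+,\xi^-\rangle|^2\le C\operatorname{tr}Q^2\le Cd,\qquad\mathbb E|\langle v,\xi^\pm\rangle|^2\le C .$$
The last coordinate of $\zeta$ has bounded second moment, because $K^2\le n$.

We also need a lower bound on $\|\xi^+\|^2=x^\top Qx$. In case (a), the inequality $x^\top Qx\le s^2d/2$ forces the eigenvectors $v$ of $Q$ with $|\langle x,v\rangle|\le s$ to carry at least half of its trace. By Markov's inequality this has probability at most $2\omega(s)$. In case (b), the conditional mean given $\Theta$ is at least $d/C_0^3$. Chebyshev's inequality then gives $\mathbb P(x^\top Qx\le d/(2C_0^3))\le C/d$.

If $d\le D^{1/4}$, then $\psi(d)=0$, and $V=0$ except with probability $CD^{-1/4}$.

Suppose $d>D^{1/4}$ and let $D\to\infty$. By the bounds above, $\log(\|\zeta\|^2/d)$ and $\log(\|\xi^+\|^2/d)$ are tight, uniformly. The slope of $\psi$ in $\log s$ is at most $2/\log D$. Hence, in probability and uniformly,
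$$\alpha^-\to0,\qquad\alpha^+-\psi(d)\frac{\|\xi^+\|^2}{\|\xi^+\|^2+\gamma^2\|\xi^-\|^2}\to0 .$$
As $|\alpha^\pm|\le1/\gamma$, these limits also hold in $L^2$. The fraction lies in $[0,1]$, and tends to $1$ in probability when we subsequently let $\gamma\to0$. ∎

## Appendix E. Proof of Lemma 6

Let $Z,Z'$ be independent centered Gaussian symmetric matrices with the covariance of $Q_1$. Fix $m<r$. Let $\varphi(H)$ be the sum of the $m$ largest eigenvalues of $H$, and put $g(H)=\lambda_m(H)-\lambda_{m+1}(H)$. The function $\varphi$ is convex and Lipschitz.

In Ky Fan's variational formula for $\varphi(H\pm Q)$, use the first $m-1$ eigenvectors of $H$ and the best unit vector in the span of the next two. Together with convexity, this gives
$$\tfrac12\big[\varphi(H+Q)+\varphi(H-Q)\big]-\varphi(H)\ge\big(\tfrac12|\mathsf s(Q)|-g(H)\big)_+,$$
where $\mathsf s$ is computed in that span.

Take $H=H_0+Z$ and $Q=sZ'$. Since $Z+sZ'$ has the law of $\sqrt{1+s^2}\,Z$, the left side has mean at most $Cs^2$. By the variance hypothesis and Gaussianity, $\mathbb E[\,|\mathsf s(Z')|\mid Z]\ge2c'$ for some $c'>0$. Jensen's inequality gives $\mathbb E(c's-g(H))_+\le Cs^2$. Therefore
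$$\sup_{H_0}\mathbb P\big(g(H_0+Z)\le s\big)\le Cs .$$

By the central limit theorem for uniformly bounded vectors of fixed dimension, the bounded-Lipschitz distance between $k^{-1/2}\sum_{j\le k}(Q_j-\mathbb EQ_j)$ and $Z$ tends to zero, uniformly over the laws considered. The function $g(H_0+\cdot)$ is Lipschitz uniformly in $H_0$. Rescale by $\sqrt k$ and absorb the mean into $H_0$. Since $K/\sqrt k\to0$, the probability that the $m$-th gap is at most $K$ has limit superior at most $Cs$ for every $s>0$. A union bound over $m<r$ finishes the proof. ∎
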